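# A short proof of the Butler permutation formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Oh expanded Butler's symmetric function $I_{\lambda,\mu}$ in fundamental quasisymmetric functions, as a sum over Butler permutations. We prove their formula, with the same permutations and the same statistic, from the Haglund–Haiman–Loehr formula alone. One lemma on chords of a circle replaces their five families of bijections and the tables of cases that define them.

## 1. Introduction

Let $\lambda\ne\mu$ be partitions of $N$, each obtained by removing a cell from the same partition $\nu$. Let $\widetilde H_\mu$ be the modified Macdonald polynomial, and put $T_\mu=\prod_{(r,k)\in\mu}t^{r-1}q^{k-1}$. Butler [B] conjectured that

$$I_{\lambda,\mu}=\frac{T_\lambda\widetilde H_\mu-T_\mu\widetilde H_\lambda}{T_\lambda-T_\mu}$$

is Schur positive.

**Known results.** The main theorem of Kim, Lee and Oh [KLO, Theorem 1.3], restated as Theorem 1 below, is an explicit positive formula for $I_{\lambda,\mu}$. Its proof has two parts.

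- A *column exchange rule* is proved with two mutually recursive families of bijections $\phi,\psi$, each defined by twelve cases.
- The Butler permutations are extracted with three more families $\eta^{(1)},\eta^{(2)},\zeta$. These are defined by twenty further cases and call on both $\phi$ and $\psi$.

Dantas e Moura and Mandelshtam [DM, §4], in work on permuted-basement Macdonald polynomials, simplified the first part. They describe the exchange bijection by swapping blocks of rows, in the spirit of the flips of Loehr and Niese [LN], and appeal to a case analysis for the major index. I know of no simplification of the second part.

Butler's conjecture itself has been proved by Guo, Kang and Xiong [GKX], using Haiman's theorems on the Hilbert scheme; see also [KM, GKSX]. That argument gives positivity but not the formula over Butler permutations.

**What is new.** We give a complete proof of Theorem 1 with no recursive bijections and no tables. The blocks, and the rule for which blocks to swap, are those of [DM]. We add two observations.

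1. Each block has a *charge* in $\{-1,0,1\}$, and the total charge is the difference between the descent numbers of the two columns (Lemma 2). This replaces the case analysis. It also measures the effect of leaving a block unswapped.
2. After $\infty$ is written in one missing cell, the Butler permutations are exactly the fillings whose bottom block has charge zero (Lemma 3).

Both parts of the proof then follow from the same involution, applied once to all blocks and once with the bottom block held fixed. We also obtain the statistic in closed form.

The proof occupies Sections 3–5, and its only external input is formula (1). Section 6 deduces two other results of [KLO].

## 2. The statement

We write $[P]$ for $1$ if $P$ holds and $0$ otherwise. Rows are numbered from the bottom, and $(r,k)$ is the cell in row $r$ and column $k$.

### Diagrams

A *diagram* $D$ is a left-to-right list of columns, each occupying an interval of rows. Every cell $c$ that is not at the bottom of its column carries a nonzero weight $f(c)$. Cells are read row by row from the top, and from left to right in each row. We identify $w\in\mathfrak S_{|D|}$ with the filling of $D$ whose reading word is $w$.

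A cell $c$ *attacks* the cells to its right in the same row, and the cells strictly to its left in the row just below. An *inversion* is a pair $(c,c')$ such that $c$ attacks $c'$ and has the larger entry. A *descent* is a cell whose entry exceeds the entry directly below it. Put

$$\operatorname{wt}_D(w)=q^{\#\text{inversions}}\prod_{c\text{ a descent}}f(c),\qquad H_D=\sum_w\operatorname{wt}_D(w)\,F_{\operatorname{iDes}(w)}.$$

Here $F$ denotes a fundamental quasisymmetric function, and $\operatorname{iDes}(w)$ is the set of $k$ such that $k+1$ precedes $k$ in $w$.

The Haglund–Haiman–Loehr formula [HHL05] states that if $D$ is the Young diagram of a partition $\rho$, then

$$H_D=\widetilde H_\rho\qquad\text{for the weights}\qquad f(r,k)=q^{-\mathrm{arm}}\,t^{\mathrm{leg}+1}=q^{k-\rho_r}\,t^{\rho'_k-r+1}.\tag{1}$$

Following [KLO], we use two moves on diagrams.

**Cycling.** Move the leftmost column to the far right and raise it by one row. This changes neither the reading order nor the attack relation, so it preserves $H_D$.

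**Exchange.** Suppose a column on rows $1,\dots,n$ stands immediately left of a column on rows $1,\dots,m$, where $n>m\ge1$. Let $y_2,\dots,y_m$ be the weights of the short column. Suppose that, for some $\alpha$, the tall column has weights

$$\alpha y_2,\ \dots,\ \alpha y_m,\ q\alpha\qquad\text{in rows }2,\dots,m,m+1.$$

The exchange interchanges the two columns, together with their weights, and replaces the weight $q\alpha$ in row $m+1$ by $\alpha$. Moving an empty column counts as a trivial exchange.

### Butler permutations

Since $I_{\lambda,\mu}=I_{\mu,\lambda}$, we may assume

$$\lambda=\nu\setminus\{(n,i)\},\qquad \mu=\nu\setminus\{(m,j)\},\qquad i<j,\quad n>m.$$

Start from the diagram of $\mu$ with the weights (1). Use exchanges to move column $j$ to the far left and column $i$ to the far right, and then cycle. Call the result $D_\mu$. Define $D_\lambda$ from $\lambda$ in the same way, with $i$ and $j$ interchanged. Section 5 shows that these exchanges are legal and computes all the weights.

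The last two columns of $D_\mu$ occupy rows $1,\dots,n$ and rows $2,\dots,m$. Given a filling $w$, write their entries in rows $m+1,\dots,1$, in reading order, as

$$x,\ a_m,b_m,\ \dots,\ a_2,b_2,\ a_1.$$

Form the following arcs, numbered $1,\dots,m+1$:

$$a_1\to\infty,\quad a_2\to b_2,\quad\dots,\quad a_m\to b_m,\quad 0\to x.$$

An arc $a\to b$ is *forward* if $a<b$, and *backward* otherwise. Two arcs *cross* if their endpoints interlace. Let $p$ be least such that arcs $p$ and $p+1$ do not cross. Then $w$ is a *Butler permutation* if

- arc $p+1$ is nested inside arc $p$, and arc $p$ is backward; or
- arc $p+1$ is not nested inside arc $p$, and arc $p$ is forward.

If there is no such $p$, then $w$ is a Butler permutation when arc $m$ is backward.

These permutations form the set $\mathfrak B_{\lambda,\mu}$ of [KLO, Definitions 4.8 and 5.5], and $\operatorname{wt}_{D_\mu}$ is the statistic called $\operatorname{stat}_{\lambda,\mu}$ there.

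**Theorem 1** (Kim–Lee–Oh)**.**

$$I_{\lambda,\mu}=\sum_{w\in\mathfrak B_{\lambda,\mu}}\operatorname{wt}_{D_\mu}(w)\,F_{\operatorname{iDes}(w)}.$$

## 3. Chords and charges

Place the letters $0,1,2,\dots,\infty$ on a circle in increasing order. For distinct letters put

$$\tau(a,b,c)=[a>b]+[b>c]-[a>c].$$

This is $0$ if $a,b,c$ occur in this cyclic order, and $1$ otherwise. So $\tau$ is invariant under rotating its arguments, and becomes $1-\tau$ when two of them are swapped. As a function of $c$, it records the side of the chord $ab$ on which $c$ lies.

An *array* consists of distinct nonzero letters $x,a_1,b_1,\dots,a_m,b_m$. Set $a_0=b_0=0$ and $a_{m+1}=b_{m+1}=x$. *Row* $r$ is the pair $(a_r,b_r)$, drawn as a chord. Rows $0$ and $m+1$ are single points and cross nothing.

A *block* is a maximal interval of $\{1,\dots,m\}$ in which consecutive rows cross. To *flip* a set of rows is to swap $a_r$ and $b_r$ in each of them. Flips do not move the chords, so they do not change the blocks.

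For $1\le r\le m$ define

$$u_r=\tau(a_r,b_r,b_{r+1}),\qquad v_r=\tau(a_r,b_r,a_{r-1}),\qquad d_r=[a_{r+1}>a_r]+[b_{r+1}>b_r].$$

The *charge* of a block $K=\{s,\dots,p\}$ is $\delta(K)=u_p-v_s$. We call $K$ *charged* if $\delta(K)\neq0$. Finally, put

$$A=\sum_{r=1}^m[a_{r+1}>a_r],\qquad B=\sum_{r=1}^m[b_{r+1}>b_r],\qquad C=\sum_{r=1}^m\bigl([b_{r+1}>a_r]+[a_r>b_r]\bigr).$$

**Lemma 2.**

(a) $A-B=\sum_K\delta(K)$, where the sum is over all blocks.

(b) Flipping a charged block negates its charge. It preserves the other charges, every $d_r$, the sum $A+B$, and $C$.

(c) No row of a charged block consists of two consecutive integers.

*Proof.* Expanding $u_r=\tau(b_{r+1},a_r,b_r)$ and $v_r=\tau(a_r,b_r,a_{r-1})$ gives

$$\sum_r u_r=C-B,\qquad \sum_r v_r=C-A.\tag{2}$$

For the second sum we shifted an index, using that $[b_{r+1}>a_r]-[a_{r+1}>a_r]$ vanishes at $r=0$ and at $r=m$.

Suppose rows $r$ and $r+1$ cross, and write them as $(a,b)$ and $(a',b')$. Their cyclic order is $a,a',b,b'$ or its reverse. Therefore

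$$\tau(a,b,b')=\tau(a',b',a)=\tau(b,a,a')=\tau(b',a',b).$$

This says that $u_r=v_{r+1}$, and that both values are unchanged when both rows are flipped. So within a block $K$ the sum $\sum(u_r-v_r)$ telescopes to $\delta(K)$, and (a) follows from (2).

Now flip a charged block $K=\{s,\dots,p\}$. If two adjacent rows do not cross, each lies entirely on one side of the other. Flipping one of them therefore does not affect the values $u,v$ of the other. Together with the previous paragraph, this shows that only $u_p$ and $v_s$ change. They become $1-u_p$ and $1-v_s$. Since $u_p\ne v_s$, they simply trade values. Hence $\delta(K)$ is negated, while the other charges and $\sum(u_r+v_r)$ are preserved.

If both or neither of rows $r,r+1$ are flipped, then $d_r$ is unchanged. If exactly one is flipped, then the two rows do not cross, and $d_r$ becomes $[a_{r+1}>b_r]+[b_{r+1}>a_r]$. The old value minus the new one is

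$$\tau(a_{r+1},a_r,b_r)-\tau(b_{r+1},a_r,b_r)=0.$$

So every $d_r$ is preserved, and hence so is $A+B=\sum d_r$. By (2), $2C=A+B+\sum(u_r+v_r)$ is preserved too. This proves (b).

If $a_r$ and $b_r$ are consecutive integers, all other letters lie on one side of their chord. Then $\{r\}$ is a block and $u_r=v_r$. This proves (c). ∎

When $b_1=\infty$, let $\varepsilon$ denote the charge of the *bottom block*, the one containing row $1$.

**Lemma 3.** Let $w$ be a filling of $D_\mu$, and complete its letters $x,a_r,b_r$ to an array by setting $b_1=\infty$. Then $\varepsilon(w)=0$ if $w$ is a Butler permutation, and $\varepsilon(w)=1$ otherwise.

*Proof.* Let the bottom block be $\{1,\dots,p\}$. Since $v_1=\tau(a_1,\infty,0)=0$, we have $\varepsilon=\tau(a_p,b_p,b_{p+1})\in\{0,1\}$. This vanishes exactly when

- $b_{p+1}$ lies between $a_p$ and $b_p$, and $a_p>b_p$; or
- $b_{p+1}$ does not lie between them, and $a_p<b_p$.

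If $p<m$, then $b_{p+1}$ lies between $a_p$ and $b_p$ exactly when arc $p+1$ is nested inside arc $p$. If $p=m$, then $b_{p+1}=x$ lies between them exactly when the arc $0\to x$ crosses arc $m$, and the arc $0\to x$ is never nested. In both cases we recover the definition of a Butler permutation. ∎

## 4. Two adjacent columns

Let $R$ be obtained from a diagram $L$ by an exchange with parameters $m,\alpha,y_2,\dots,y_m$. In each of $L$ and $R$, delete the bottom cell of the right-hand column of the exchanged pair, and discard the weight of the cell above it, if any. Call the results $L^-$ and $R^-$.

A filling of any of these four diagrams determines an array. The letters $a_r,b_r$ are the left and right entries of the pair in row $r\le m$, and $x$ is its entry in row $m+1$. For $L^-$ and $R^-$ we set $b_1=\infty$. A given permutation determines the same array in $L$ as in $R$, and the same array in $L^-$ as in $R^-$.

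**Proposition 4.**

$$\text{(a)}\quad H_R=H_L,\qquad\qquad\text{(b)}\quad H_{R^-}=\sum_w\alpha^{-\varepsilon(w)}\operatorname{wt}_{L^-}(w)\,F_{\operatorname{iDes}(w)}.$$

*Proof.* By the definition of the weight of a filling,

$$\operatorname{wt}_L=Z\,q^{C}\alpha^{A}\prod_{r=1}^{m-1}y_{r+1}^{\,d_r},\qquad \operatorname{wt}_R=Z\,q^{C}\alpha^{B}\prod_{r=1}^{m-1}y_{r+1}^{\,d_r}.\tag{3}$$

The factor $q^{[x>a_m]}$ of $q^C$ comes from the weight $q\alpha$ in $L$, and from an inversion in $R$. The factor $Z$ collects the inversions involving a cell outside the pair of columns, and the descents outside the pair or above row $m+1$.

Whether an outside cell attacks, or is attacked by, a cell of the pair depends only on the row of the latter. So $Z$ is the same in both formulas and is unchanged by flips.

The formulas (3) also hold for $L^-$ and $R^-$. Indeed, the only terms involving $b_1$ are $[a_1>b_1]$ and $[b_2>b_1]$, and these vanish when $b_1=\infty$.

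Flipping a row swaps two adjacent letters of the reading word. This preserves $\operatorname{iDes}$ unless the letters are consecutive integers. By Lemma 2, flipping a charged block therefore preserves $\operatorname{iDes}$ and every factor in (3) except the power of $\alpha$.

(a) Let $\phi$ flip all charged blocks. By Lemma 2, $\phi$ is an involution that preserves $A+B$ and negates $A-B$. Hence $B(\phi w)=A(w)$, and so $\operatorname{wt}_R(\phi w)=\operatorname{wt}_L(w)$. Sum over $w$.

(b) Let $\zeta$ flip all charged blocks other than the bottom block. It does not move $\infty$, so it is an involution on fillings. It preserves $A+B$ and sends $A-B$ to $2\varepsilon-(A-B)$. Hence $B(\zeta w)=A(w)-\varepsilon(w)$, and so

$$\operatorname{wt}_{R^-}(\zeta w)=\alpha^{-\varepsilon(w)}\operatorname{wt}_{L^-}(w).\tag{4}$$

Sum over $w$. ∎

## 5. Proof of Theorem 1

**Step 1: rearranging columns.** Label the columns of a partition $\rho$ by their original positions. Arrange them in any order in which columns of equal height keep their relative order. Give the cell in row $r\ge2$ of the column labelled $k$ the weight

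$$f(r,k)=q^{\,k-\rho_r-e(r,k)}\;t^{\,\rho'_k-r+1},\tag{5}$$

where $e(r,k)$ is the number of columns of height $r-1$ standing to the left of column $k$. This is a rewriting of the arm and leg weights of [HHL08]. In the original order $e=0$, and we recover (1).

Suppose column $k$, of height $h$, stands immediately left of column $l$, of height $h'<h$. We claim that transposing them, with the weights (5) before and after, is an exchange. This is trivial if $h'=0$. Otherwise put $\beta=q^{k-l}t^{h-h'}$.

- For $2\le r\le h'$ we have $e(r,k)=e(r,l)$, so $f(r,k)=\beta f(r,l)$.
- The columns of height $h'$ to the left of column $k$ have labels $\rho_{h'+1}+1,\dots,l-1$. So $\rho_{h'+1}+e(h'+1,k)=l-1$, and $f(h'+1,k)=q\beta$.
- The transposition increases $e(h'+1,k)$ by one and changes no other weight.

This proves the claim.

Since $(n,i)$ and $(m,j)$ are corners of $\nu$, every transposition in the construction of $D_\mu$ and $D_\lambda$ has a strictly taller column on the left. So all these exchanges are legal. Formula (1), Proposition 4(a) and cycling now give

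$$H_{D_\mu}=\widetilde H_\mu,\qquad H_{D_\lambda}=\widetilde H_\lambda.\tag{6}$$

**Step 2: the weights.** We treat both diagrams at once. Let $(\rho,s,s')$ be $(\mu,j,i)$ or $(\lambda,i,j)$, and put $h=\nu'_s$, so that $\rho_r=\nu_r-[r=h]$. Just before cycling, column $s$ is first and has height $h-1$, column $s'$ is last, and the others are in their original order. Put

$$g(r,k)=q^{\,k-\nu_{r-1}}\,t^{\,\nu'_k-r+1}.$$

We read off the weights from (5).

- For $k\ne i,j$ we have $e(r,k)=[r=h]$. The weight is $q^{k-\nu_r}t^{\nu'_k-r+1}$ in both $D_\mu$ and $D_\lambda$.
- For column $s$ we have $e=0$. After cycling, its weight in row $r$ is $g(r,s)$, for $3\le r\le h$.
- For column $s'$ we have $e(r,s')=\rho_{r-1}-\rho_r$. Its weight in row $r$ is $q^{[r=h+1]}g(r,s')$. The extra factor $q$ occurs only in $D_\mu$, in row $m+1$ of column $i$.

Put $\alpha=T_\mu/T_\lambda=q^{i-j}t^{n-m}$. Then $g(r,i)=\alpha\,g(r,j)$. Also $g(m+1,i)=\alpha$, because $\nu_m=j$. Therefore $(D_\mu,D_\lambda)$ is a pair $(L^-,R^-)$ as in Section 4, with this $\alpha$ and with $y_r=g(r,j)$.

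**Step 3: subtraction.** By (6) and Proposition 4(b),

$$I_{\lambda,\mu}=\frac{\widetilde H_\mu-\alpha\widetilde H_\lambda}{1-\alpha}=\sum_{w\in\mathfrak S_N}\frac{1-\alpha^{1-\varepsilon(w)}}{1-\alpha}\,\operatorname{wt}_{D_\mu}(w)\,F_{\operatorname{iDes}(w)}.$$

By Lemma 3, the fraction is $1$ if $w$ is a Butler permutation and $0$ otherwise. This proves Theorem 1. ∎

**Example.** Take $m=4$ and $\nu=(2,2,2,2,1)$, and let $w=3\,14\,25\,86\,7$. From the bottom, the rows are $(7,\infty),(8,6),(2,5),(1,4)$, and $x=3$. The blocks are $\{1,2\}$ and $\{3,4\}$, each of charge $1$. So $w$ is not a Butler permutation, and $(A,B,C)=(2,0,3)$.

Flipping the upper block gives $\zeta w=3\,41\,52\,86\,7$, with $(A,B,C)=(1,1,3)$. Thus $B(\zeta w)=A(w)-1$, and both permutations have $\operatorname{iDes}=\{2,7\}$.

## 6. Two consequences

Recall that $F_{\operatorname{iDes}(w)}$ is the generating function of the words whose standardization is $w$. So Theorem 1 also gives the monomial expansion of $I_{\lambda,\mu}$. The description by charges shortens two further arguments of [KLO].

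**Corollary 5** ([KLO, Corollary 5.7])**.** At $q=t=1$ we have $I_{\lambda,\mu}=h_2h_1^{N-2}$. In particular, $|\mathfrak B_{\lambda,\mu}|=N!/2$.

*Proof.* Let the bottom block be $\{1,\dots,p\}$. If $p=1$, then $\varepsilon=[a_2>a_1]$.

On the fillings with $p>1$, consider the involution that flips rows $2,\dots,p$. It preserves $\operatorname{iDes}$, because a row crossed by another row cannot consist of consecutive integers. It changes both $\varepsilon=u_p$ and $[a_2>a_1]$. So each of the conditions $\varepsilon=0$ and $a_2<a_1$ selects one filling from every orbit.

Thus at $q=t=1$ we may sum over the fillings with $a_2<a_1$. That sum is the generating function of the words of length $N$ with a weak inequality between two fixed positions, which is $h_2h_1^{N-2}$. ∎

An LLT polynomial is the sum of $q^{\#\text{inversions}}F_{\operatorname{iDes}}$ over the standard fillings of a tuple of skew shapes [HHL05, §3]. Inversions and reading order are defined as in Section 2, with "row" replaced by "content" (row minus column) and "column" by "member of the tuple". The reading order within one diagonal of one shape is immaterial, since entries there are never consecutive.

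A column with a prescribed descent set is the same thing as a ribbon. Hence the fillings of a diagram $D$ with a prescribed descent set contribute to $H_D$ an LLT polynomial times the product of the weights of those descents.

**Corollary 6** ([KLO, Theorem 1.5])**.** If $m\le2$, then $I_{\lambda,\mu}$ is an $\mathbb N[q^{\pm1},t]$-linear combination of LLT polynomials.

*Proof.* For $m=1$, the Butler condition is $x<a_1$, which prescribes one non-descent in $D_\mu$.

For $m=2$, write $(a,b,c)=(a_2,b_2,a_1)$. By Lemma 3, $w$ is a Butler permutation exactly when either $a,b<c$, or $c$ lies between $a$ and $b$ and $\tau(a,b,x)=0$. These fillings fall into three classes.

1. *The fillings with $x<a<c$.* This prescribes two non-descents in $D_\mu$.

2. *The fillings with $a<c$, $a<x$ and $b<\max(x,c)$.* The involution $\zeta$ fixes those with $b<x$. The others satisfy $a<x<b<c$, and $\zeta$ maps them onto the fillings with $b<x<a<c$. So the image of this class is given by $a<c$ and $x>b$. This prescribes a non-descent and a descent in $D_\lambda$, and the weights agree by (4).

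3. *The fillings with $b<c<a$ and $b<x<a$.* These inequalities say that $\begin{smallmatrix}x&a\\ b&c\end{smallmatrix}$ is an increasing filling of a $2\times2$ square. Position the square so that $x,a,b,c$ have contents $3,2,2,1$, equal to their rows in $D_\mu$. Prescribe the descents in the other columns and above $x$. The cells above $x$ then form a ribbon running up and left from $x$, and its union with the square is a skew shape. By (3) the weight is $q\alpha y_2Z$, so the sum is a monomial times an LLT polynomial.

Summing over the remaining descent sets in each class completes the proof. ∎
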